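\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cn}{\textup{c}_{\bf N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}[1]{\langle #1\rangle}
\newcommand{\Wr}{\,\textup{wr}\,}

\begin{document}

\title[Nilpotent groups with minimal order]{Nilpotent groups with a given
solvable length,\\ and minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p^{\beta_p(d)}$ be the least order of a $p$-group with solvable
(or derived) length~$d$. We prove that for $d\ge5$:
\[
2^{d-1}+2^{\lfloor d/2\rfloor-1}\le\beta_2(d)\le\tfrac{25}{32}\,2^d
\qquad\text{and}\qquad \beta_3(d)\le\tfrac{11}{12}\,2^d .
\]
It follows that the smallest nilpotent groups of any given solvable
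length are $2$-groups.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D15, 20F14, 20E18}

\section{Introduction}

\noindent
Let $\beta_p(d)$ be the least composition length of a finite $p$-group
with solvable length $d$, and put $\cn(d)=\min_p\beta_p(d)$. In 1913
Burnside \cite{B13} asked how small a group of prime-power order with a
given solvable length can be. The bounds
\begin{equation}\label{hall}
2^{d-1}+d-1\le\beta_p(d)\le2^d-1
\end{equation}
go back to Hall, see \cite{H34} and \cite{H67}, Chapter~III. Later
improvements to the lower bound are linear in $d$. Mann \cite{M00}
obtained $2^{d-1}+2d-4$ for $d\ge4$, and Schneider \cite{S05} obtained
$2^{d-1}+3d-9$ for $p\ge5$. Evans-Riley, Newman and Schneider
\cite{ENS99} lowered the upper bound to $2^d-2$ for $p\ge5$ and $d\ge3$.
Glasby \cite{G05} solved the corresponding problem for solvable groups
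when $d\le8$, and explained why the nilpotent case resists induction. In
\cite{G18} he raised the question of whether examples can appreciably
narrow the gap between the bounds for $\cn(d)$.

Exact values are known for $d\le4$. We have $\beta_p(3)=6$ for $p\ge5$
and $\beta_2(3)=\beta_3(3)=7$. Also $\beta_p(4)=14$ for odd $p$, whereas
$\beta_2(4)=13$. The values for $d=4$ come from work of Evans-Riley and
her coauthors, which is described in \cite{S05}, \S1 and \cite{Bu12},
\S4. (The value 14 quoted for $\cn(4)$ in \cite{G05} is the one for odd
primes.) Wreath products give $\beta_2(d+1)\le2\beta_2(d)+1$, so
$\beta_2(4)=13$ implies $\beta_2(d)\le\frac78\,2^d-1$ for $d\ge4$. We
have not seen this consequence in print, but it is the upper bound with
which ours should be compared.

We improve both bounds for $p=2$ by exponentially large amounts.
Theorems~\ref{lower} and~\ref{upper} state that
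\[
2^{d-1}+2^{\lfloor d/2\rfloor-1}\le\beta_2(d)\le 25\cdot2^{d-5}
\qquad(d\ge5).
\]
The lower bound exceeds Mann's when $d\ge12$. The constant $25/32$ in the
upper bound is less than $\frac12\log_23$, and this settles which prime
answers Burnside's question: \emph{for every $d\ge1$, a nilpotent group
of least order with solvable length $d$ is a $2$-group}
(Corollary~\ref{two}). The least order is thus $2^{\beta_2(d)}$, and its
logarithm is asymptotic to $\kappa2^d$ for a constant $\kappa$ with
$1/2\le\kappa\le25/32$. We do not determine $\kappa$, and we do not prove
that $\kappa>1/2$.

For odd $p$, a wreath product with $C_p$ multiplies the composition
length by about $p$, so one small example does not give an infinite
family of small examples. Nevertheless, Theorem~\ref{three} shows that
$\beta_3(d)\le\frac{11}{12}\,2^d$. Hence Hall's upper bound is not
asymptotically sharp for $3$-groups, and neither is the bound $2^d$ given
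in \cite{G18} for groups of odd order. Our first few upper bounds are:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$&5&6&7&8&9&10\\ \hline
$\beta_2(d)\le$&25&50&100&200&400&800\\ \hline
$\beta_3(d)\le$&29&58&117&234&469&938\\ \hline
\end{tabular}\;.
\end{center}

As in \cite{M00,S05}, the lower bound is proved by studying the image of
$G^{(i)}$ in $\gamma_{2^i}(G)/\gamma_{2^i+1}(G)$. We combine this with a
device from coclass theory (compare \cite{Sh94}), namely taking large
$p$-power powers of an element that acts uniserially. The examples are
built from congruence quotients of Iwahori subgroups over $\F_p((t))$,
extended by diagram automorphisms. Such pro-$p$ groups are familiar from
the theory of groups of finite width \cite{KLP97}, but we need nothing
from that theory.

We write $c(G)$ for the composition length of $G$, and $G^{(i)}$ and
$\gamma_i(G)$ for the terms of its derived and lower central series. The
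standard inclusions $G^{(i)}\le\gamma_{2^i}(G)$ and
$[\gamma_a(G),\gamma_b(G)]\le\gamma_{a+b}(G)$ are used without comment.
If a finite $p$-group $G$ satisfies $G^{(d-1)}\ne1$, then $G/G^{(d)}$ has
solvable length $d$, and so $\beta_p(d)\le c(G)$.

\section{The case $p=2$: a lower bound}

\noindent
If $c(G)$ is close to $2^{d-1}$, then nearly all lower central factors of
$G$ have order $2$. We show that $G$ then has a long uniserial section on
which a late term of the derived series acts as strongly as possible.
Such a section forces many lower central factors to be noncyclic. We need
two lemmas, the first of which is linear algebra. Linear maps act on the
right, and $[X,Y]$ denotes the span of the elements $[x,y]=xy-yx$ with
$x\in X$ and $y\in Y$.

\begin{lemma}\label{linear}
Let $\F$ be an infinite field of characteristic $2$, and let $\ell=2^j$
where $j\ge2$. Let $M$ have basis $e_0,\dots,e_\ell$, and put $e_s=0$ for
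$s>\ell$. Let $A_1$ be a space of linear transformations of $M$ with
$e_sA_1\subseteq\F e_{s+1}$ for all $s$. Define
\[
A_{m+1}=[A_m,A_1],\qquad K_0=A_1,\qquad K_{i+1}=[K_i,K_i].
\]
If $K_j\ne0$, then $\dim A_m\ge2$ for $1\le m\le\ell/2$.
\end{lemma}

\begin{proof}
We have $e_sA_m\subseteq\F e_{s+m}$, and the Jacobi identity gives
$K_i\subseteq A_{2^i}$. Thus $K_j\ne0$ means that $e_0K_j\ne0$. For
$i\le j$, each element of $K_j$ is a sum of products of $2^{j-i}$
elements of $K_i$. Therefore
\begin{equation}\label{Ki}
e_0K_i\ne0\qquad(0\le i\le j),
\end{equation}
and the case $i=0$ also shows that $e_sA_1\ne0$ for $0\le s<\ell$. As
$\F$ is infinite, $A_1$ is not a finite union of proper subspaces. Hence
some $x\in A_1$ satisfies $e_sx\ne0$ for all $s<\ell$. After rescaling
the basis, we may assume that $e_sx=e_{s+1}$.

Suppose that $\dim A_m\le1$ where $1\le m\le\ell/2$. Choose $q=2^i$ with
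$q\le m\le2q$ and $4q\le\ell$. Let $\theta\colon A_q\to A_{2q}$ be the
$q$-fold iterate of $u\mapsto[u,x]$. Then $\theta$ factors through $A_m$,
so its kernel has codimension at most $1$ in $A_q$. In characteristic $2$
we have $[[u,x],x]=[u,x^2]$, and hence $u\theta=[u,x^q]$.

The subspace $M_0=\langle e_0,e_q,e_{2q},\dots\rangle$ is invariant under
$A_q$. Let $u\in\ker\theta$, and write $e_0u=\mu e_q$. Since $u$ commutes
with $x^q$,
\[
e_{sq}u=e_0x^{sq}u=e_0ux^{sq}=\mu e_{(s+1)q}\qquad(s\ge0).
\]
Thus $u$ acts on $M_0$ as $\mu x^q$. It follows that the restrictions to
$M_0$ of the elements of $A_q$ form a space of dimension at most~$2$. As
$K_{i+1}\subseteq[A_q,A_q]$, the restrictions of the elements of
$K_{i+1}$ form a space of dimension at most $1$. Hence $K_{i+2}$
annihilates $M_0$. This contradicts \eqref{Ki}, because $i+2\le j$.
\end{proof}

\noindent{\bf Notation.}
For the rest of this section $G$ is a finite $2$-group,
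$\gamma_m=\gamma_m(G)$ and $L_m=\gamma_m/\gamma_{m+1}$. Group commutators
make $L=\bigoplus L_m$ a graded Lie ring in which $L_{m+1}=[L_m,L_1]$.

\begin{lemma}\label{window}
Let $\ell=2^j$ where $j\ge2$. Suppose there is an integer $a\ge1$ such
that $[\gamma_a,G^{(j)}]\not\le\gamma_{a+\ell+1}$, and $|L_m|=2$ for
$a<m<a+\ell$. Then $L_m$ is noncyclic for $1\le m\le\ell/2$.
\end{lemma}

\begin{proof}
Put $D_0=L_1$ and $D_{i+1}=[D_i,D_i]$. By induction, $D_i$ is the image
of $G^{(i)}$ in $L_{2^i}$. Hence there exist $v\in L_a$ and $u\in D_j$
with $[v,u]\ne0$. Since $2L_{a+\ell-1}=0$, the group
$L_{a+\ell}=[L_{a+\ell-1},L_1]$ is elementary abelian. It therefore has a
subgroup $J$ of index $2$ that does not contain $[v,u]$. Set
\[
I_1=\langle v\rangle\oplus\bigoplus_{m>a}L_m\qquad\text{and}\qquad
I_2=\langle 2v\rangle\oplus J\oplus\bigoplus_{m>a+\ell}L_m .
\]
These are ideals of $L$, because $L_1$ generates $L$ and
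$[2v,L_1]\subseteq2L_{a+1}=0$. The $L$-module $I_1/I_2$ has $\ell+1$
homogeneous components, each of order~$2$, and $u$ acts nontrivially on
it.

Let $\F$ be an algebraic closure of $\F_2$, and let
$M=(I_1/I_2)\otimes\F$. Let $A_1$ be the $\F$-span of the transformations
of $M$ induced by $L_1$. In the notation of Lemma~\ref{linear}, $A_m$ and
$K_i$ are spanned by the transformations induced by $L_m$ and $D_i$
respectively. Thus $K_j\ne0$. By Lemma~\ref{linear}, $\dim A_m\ge2$ for
$m\le\ell/2$, and so $L_m$ is not cyclic.
\end{proof}

\begin{theorem}\label{lower}
If $d\ge4$, then $\beta_2(d)\ge2^{d-1}+2^{\lfloor d/2\rfloor-1}$.
\end{theorem}

\begin{proof}
Suppose that $G^{(d-1)}\ne1$, and write $c(G)=2^{d-1}+\Delta$. Let $n$ be
the nilpotency class of $G$, so that $n\ge2^{d-1}$. Call an index $m$
\emph{wide} if $|L_m|>2$, and let $w$ be the number of wide indices.
Since $c(G)\ge n+w$, we have
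\begin{equation}\label{excess}
\Delta\ge(n-2^{d-1})+w .
\end{equation}
Put $j=\lfloor d/2\rfloor$, $\ell=2^j$ and $T=2^{d-1-j}$. Then $j\ge2$
and $T\ge\ell/2$. Assume, contrary to the theorem, that $\Delta<\ell/2$.

Let $N=G^{(j)}$. Then $\gamma_T(N)\ge N^{(d-1-j)}=G^{(d-1)}\ne1$. For
$1\le s\le T$, let $m_s$ be the largest integer $m$ such that
$\gamma_s(N)\le\gamma_m$. Because $N\le\gamma_\ell$, we have
$m_1\ge\ell$ and $m_{s+1}\ge m_s+\ell$. Also $m_T\le n$, and so
\[
\sum_{s=1}^{T-1}(m_{s+1}-m_s-\ell)\le n-T\ell=n-2^{d-1}.
\]
Hence at most $n-2^{d-1}$ of the $T-1$ open intervals $(m_s,m_{s+1})$
have length greater than $\ell$. The index $1$ is wide, as $G$ is not
cyclic, and it lies in none of these intervals. Hence at most $w-1$ of
the intervals contain a wide index. By \eqref{excess}, the number of
intervals having either defect is at most $\Delta-1<T-1$.

Thus there is an $s$ such that $m_{s+1}=m_s+\ell$, and $|L_m|=2$ for
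$m_s<m<m_{s+1}$. Set $a=m_s$. The subgroup $[\gamma_a,N]$ contains
$\gamma_{s+1}(N)$, and so does not lie in $\gamma_{a+\ell+1}$.
Lemma~\ref{window} now gives $w\ge\ell/2>\Delta$, which contradicts
\eqref{excess}.
\end{proof}

\section{The case $p=2$: an upper bound}

\noindent
We first describe some matrix groups that are used here and in
Section~4. We then construct a group of order $2^{25}$ with solvable
length $5$, and show that each further derived step can be obtained by
squaring the order.

\vskip2mm\noindent{\bf Notation.}
Fix a prime $p$ and an integer $n\ge3$. Let $\A$ be the ring of
$n\times n$ matrices over $\F_p[[t]]$ that are upper triangular modulo
$t$. Let $\Pi\in\A$ have ones on the superdiagonal, $t$ in the bottom
left corner, and zeros elsewhere, so that $\Pi^n=t$. Let $R$ be the ring
of diagonal matrices over $\F_p$. We write its elements as vectors, with
standard basis $\delta_0,\dots,\delta_{n-1}$ and identity
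$\one=(1,\dots,1)$. Every element of $\A$ is uniquely a sum
$\sum_{m\ge0}f_m\Pi^m$ with $f_m\in R$. The automorphism
$\sigma\colon x\mapsto\Pi x\Pi^{-1}$ of $\A$ has order $n$, fixes $\Pi$,
and acts on $R$ by
\[
(x_0,x_1,\dots,x_{n-1})^\sigma=(x_1,\dots,x_{n-1},x_0).
\]
For $m\ge1$ put $U_m=1+\Pi^m\A$. These are $\sigma$-invariant normal
subgroups of $U=U_1$, and $U_m/U_{m+1}$ is isomorphic to the additive
group of $R$. For $r\ge1$ put
\[
S_r=\{u\in U\mid\det u\equiv1\bmod t^r\}.
\]
We work in a split extension $\Gamma=D\ltimes S_r$, where $D$ is a finite
$p$-group containing $\sigma$. For $X\le\Gamma$, let $X\ld m$ be the set
of all $f\in R$ such that $X\cap U_m$ contains an element congruent to
$1+f\Pi^m$ modulo $\Pi^{m+1}\A$. This is a subspace of $R$, and it is
$\sigma$-invariant if $X$ is normal in $\Gamma$. Finally, for $f,g\in R$
put
\[
\{f,g\}_{a,b}=f\,g^{\sigma^a}-g\,f^{\sigma^b}.
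\]

\begin{lemma}\label{leading}
Let $X,Y\le\Gamma$, and let $f\in X\ld a$.
\begin{itemize}
\item[(a)] If $g\in Y\ld b$, then $\{f,g\}_{a,b}\in[X,Y]\ld{a+b}$.
\item[(b)] If $\sigma^i\in Y$, then $f^{\sigma^i}-f\in[X,Y]\ld a$.
\item[(c)] The subgroup $S_r$ has index $p^{r-1}$ in $U$, and contains
$U_m$ whenever $m>n(r-1)$. Moreover, $S_r\ld1=R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u=1+x\in U_a$ and $v=1+y\in U_b$, then
\[
u^{-1}v^{-1}uv=1+u^{-1}v^{-1}(xy-yx)\equiv1+xy-yx\mod\Pi^{a+b+1}\A .
\]
Now use $f\Pi^a\cdot g\Pi^b=fg^{\sigma^a}\Pi^{a+b}$.
\vskip2mm\noindent
(b) Consider $[u,\sigma^i]=u^{-1}u^{\sigma^i}$ modulo $U_{a+1}$.
\vskip2mm\noindent
(c) The determinant maps $U$ onto $1+t\F_p[[t]]$, as diagonal matrices
show. This gives the index. If $r\ge2$ and $m>n(r-1)$, then an element of
$U_m$ has the form $1+t^{r-1}y$ where $y\in\Pi\A$. Its determinant is
congruent to $1+t^{r-1}\,\textup{tr}(y)$ modulo $t^r$, and $t$ divides
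$\textup{tr}(y)$. Hence $U_m\le S_r$, and this is trivial when $r=1$.
Lastly, each $1+\delta_i\Pi$ is an elementary matrix, with
determinant~$1$.
\end{proof}

The induction below needs a little more than $G^{(i)}\ne1$. For any group
$G$ define
\[
B_0(G)=G'\qquad\text{and}\qquad B_{i+1}(G)=[B_i(G),G^{(i)}].
\]
Then $B_i(G)$ is a normal subgroup of $G$ contained in $G^{(i)}$. An
epimorphism $G\to H$ maps $B_i(G)$ onto $B_i(H)$.

\begin{proposition}\label{seed}
There is a group $E$ of order $2^{25}$ with $B_4(E)\ne1$.
\end{proposition}

\begin{proof}
Take $p=2$, $n=4$ and $r=2$. Let $x^*$ be the reflection of the matrix
$x$ in its antidiagonal. Then $x\mapsto x^*$ is an anti-automorphism of
$\A$ that fixes $\Pi$, and preserves $R$ and determinants. Hence
$\tau\colon u\mapsto(u^*)^{-1}$ is an automorphism of $U$ that preserves
$S_2$ and each $U_m$. We have $\tau^2=1$, and
$\tau\sigma\tau=\sigma^{-1}$ because
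$(\Pi x\Pi^{-1})^*=\Pi^{-1}x^*\Pi$. Thus $D=\langle\sigma,\tau\rangle$ is
dihedral of order $8$, and $\sigma^2\in D'$. Let $\Gamma=D\ltimes S_2$.

The scalar matrix $1+t$ has determinant $1+t^4$. It lies in $U_4$ but not
in $U_5$, and its square lies in $U_8$. By Lemma~\ref{leading}(c),
$Z=\langle1+t\rangle U_7$ is contained in $S_2$. It is normal in
$\Gamma$, and satisfies $|Z:U_7|=2$ and $Z\cap U_6=U_7$. Put
$E=\Gamma/Z$. Since $|U:U_7|=2^{24}$ and $|U:S_2|=2$, we have
\[
c(E)=3+24-1-1=25 .
\]

Write $B_i$ for $B_i(\Gamma)$, and set
\[
f=(1,1,0,0),\qquad g=(1,0,1,0),\qquad h=(0,1,0,1).
\]
Note that $f^\sigma=(1,0,0,1)$, and that $\sigma$ interchanges $g$ and
$h$. Thus for a normal subgroup $X$, the space $X\ld m$ contains $g$ if
and only if it contains $h$. Start with $\delta_1\in\Gamma\ld1$. Each row
of the following table is obtained from earlier rows by
Lemma~\ref{leading}(a) or~(b). The last row also uses
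$B_3\le\Gamma^{(3)}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Subgroup&Calculation&Conclusion\\ \hline
$\Gamma'=[\Gamma,\Gamma]$&$\delta_1^\sigma+\delta_1=f$
  &$f\in\Gamma'\ld1$\\
$B_1=[\Gamma',\Gamma]$&$f^\sigma+f=h$&$g,h\in B_1\ld1$\\
$B_2=[B_1,\Gamma']$&$\{g,f\}_{1,1}=gf^\sigma+fh=f$&$f\in B_2\ld2$\\
$\Gamma''=[\Gamma',\Gamma']$&$f^{\sigma^2}+f=\one$
  &$\one\in\Gamma''\ld1$\\
$B_3=[B_2,\Gamma'']$&$\{f,\one\}_{2,1}=f+f^\sigma=h$&$g,h\in B_3\ld3$\\
$B_4=[B_3,\Gamma^{(3)}]$&$\{g,h\}_{3,3}=g^2+h^2=\one$
  &$\one\in B_4\ld6$\\ \hline
\end{tabular}
\end{center}
Therefore $B_4$ contains an element of $U_6$ that is not in $U_7$. This
element is not in $Z$, and so $B_4(E)\ne1$.
\end{proof}

The normal subgroup $S_2/Z$ of $E$ has solvable length at most $3$,
because $U^{(3)}\le U_8$. Thus the dihedral group supplies two derived
steps at a cost of only three composition factors.

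\begin{lemma}\label{double}
Let $H$ be a finite $2$-group with $B_i(H)\ne1$. Then there is a group
$G$ of order $|H|^2$ with $B_{i+1}(G)\ne1$.
\end{lemma}

\begin{proof}
Let $W=H\Wr C_2$, with base group $H\times H$. The subgroup $W'$ lies in
$H\times H$, and contains $(h^{-1},h)$ for each $h\in H$. Hence the first
projection maps $W^{(k+1)}$ onto $H^{(k)}$ for all $k\ge0$. Consequently
\[
[X\times1,W^{(k+1)}]=[X,H^{(k)}]\times1\qquad(X\le H).
\]
Taking $X=H$ and $k=0$ shows that $B_1(W)=[W',W]$ contains
$B_0(H)\times1$. Taking $X=B_k(H)$ then shows, by induction on $k$, that
$B_{k+1}(W)\ge B_k(H)\times1$ for all $k$.

The nontrivial normal subgroup $B_i(H)$ contains a central involution $z$
of $H$. The element $(z,z)$ is central in $W$, and
$G=W/\langle(z,z)\rangle$ has order $|H|^2$. The image of $(z,1)$ is a
nontrivial element of $B_{i+1}(G)$.
\end{proof}

\begin{theorem}\label{upper}
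If $d\ge5$, then $\cn(d)\le\beta_2(d)\le25\cdot2^{d-5}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{double} a total of $d-5$ times, starting with the group
$E$ of Proposition~\ref{seed}. This gives a $2$-group $G$ with
$c(G)=25\cdot2^{d-5}$ and $G^{(d-1)}\ge B_{d-1}(G)\ne1$.
\end{proof}

\begin{corollary}\label{two}
\begin{itemize}
\item[(a)] Let $d\ge1$. Among the finite nilpotent groups with solvable
length $d$, those of least order are $2$-groups.
\item[(b)] The limit $\kappa=\lim_{d\to\infty}\beta_2(d)/2^d$ exists, and
$1/2\le\kappa\le25/32$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) A finite nilpotent group has the same solvable length as one of its
Sylow subgroups. It therefore suffices to show that
$2^{\beta_2(d)}<p^{\beta_p(d)}$ for odd $p$. If $d\ge5$, then
Theorem~\ref{upper}, the inequality $2^{25}<3^{16}$, and \eqref{hall}
give
\[
2^{\beta_2(d)}\le(2^{25})^{2^{d-5}}<3^{2^{d-1}}\le p^{\beta_p(d)}.
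\]
If $d=1,2,3,4$, then \eqref{hall} suffices, since $2<3$, $2^3<3^3$,
$2^7<3^6$ and $2^{15}<3^{11}$.
\vskip2mm\noindent
(b) We saw in the proof of Lemma~\ref{double} that $H^{(d-1)}\ne1$
implies $(H\Wr C_2)^{(d)}\ne1$. Hence $\beta_2(d+1)\le2\beta_2(d)+1$, and
the positive sequence $(\beta_2(d)+1)/2^d$ is nonincreasing. It therefore
converges. The bounds for $\kappa$ follow from Theorems~\ref{lower}
and~\ref{upper}.
\end{proof}

\section{The case $p=3$}

\noindent
Here we take $p=n=3$ and $\Gamma=\langle\sigma\rangle\ltimes S_r$. We
follow the derived series of $\Gamma$ for as many steps as we need, and
then factor out scalar matrices. The saving comes from the scalars: their
determinants are cubes, and so most of them lie in $S_r$.

Let $R_0$ be the subspace of $R$ consisting of the vectors with
coordinate sum zero. Put $V_m=R_0$ if $3$ divides $m$, and $V_m=R$
otherwise. The vectors $\one$ and $\xi=(0,1,2)$ lie in $R_0$, and for
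each integer $a$ not divisible by $3$ we have
\begin{equation}\label{xi}
\xi^{\sigma^a}-\xi=\pm\one\qquad\text{and}\qquad
\{f-f^{\sigma^a}\mid f\in R\}=R_0 .
\end{equation}
We say that $X\le\Gamma$ is \emph{full from $w$} if $\one\in X\ld w$, and
$V_m\subseteq X\ld m$ for all $m>w$.

\begin{lemma}\label{full}
\begin{itemize}
\item[(a)] If $3\nmid a$, then the span of the elements $\{f,g\}_{a,b}$
with $f\in R$ and $g\in V_b$ contains $V_{a+b}$.
\item[(b)] If $k\ge2$, then $\Gamma^{(k)}$ is full from
$3\cdot2^{k-2}-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $3\mid b$, then $\{f,\xi\}_{a,b}=f(\xi^{\sigma^a}-\xi)=\pm f$. If
$3\mid a+b$, then $\{f,\one\}_{a,b}=f-f^{\sigma^b}$, and we use
\eqref{xi}. In the remaining case $a\equiv b\bmod3$. Take $f=\delta_i$
and $g=f^{\sigma^{-a}}$. Then $g$ and $f^{\sigma^b}$ are distinct basis
vectors, so their product is zero and $\{f,g\}_{a,b}=\delta_i$.
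\vskip2mm\noindent
(b) We use Lemma~\ref{leading} throughout. Since $S_r\ld1=R$, part~(a)
with $a=1$ and induction on $m$ show that $V_m\subseteq\Gamma'\ld m$ for
$m\ge2$. Also $R_0\subseteq\Gamma'\ld1$, as $\sigma\in\Gamma$. Now
$\Gamma''\ld2$ contains $\{\one,\xi\}_{1,1}=\one$, and $\Gamma''\ld3$
contains $\{f,\one\}_{2,1}=f-f^\sigma$ for each $f\in R$. For $m\ge4$,
part~(a) with $(a,b)=(2,m-2)$ gives $V_m\subseteq\Gamma''\ld m$. Thus
$\Gamma''$ is full from~$2$.

Suppose now that $X$ is full from $w$, where $w\equiv2\bmod3$. Then
$X'\ld{2w+1}$ contains $\{\one,\xi\}_{w,w+1}=\pm\one$. Next,
$X'\ld{2w+2}$ contains $\{f,\one\}_{w+2,w}=f-f^{\sigma^w}$ for each
$f\in R$, and so it contains $R_0=V_{2w+2}$. For $m\ge2w+3$, part~(a)
with $(a,b)=(w+2,m-w-2)$ gives $V_m\subseteq X'\ld m$. Hence $X'$ is full
from $2w+1$. As $2w+1\equiv2\bmod3$, the result follows by induction
on~$k$.
\end{proof}

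\begin{theorem}\label{three}
If $d\ge3$, then
$\beta_3(d)\le\left\lfloor\frac{11}{12}\,2^d\right\rfloor$.
\end{theorem}

\begin{proof}
Take $r=2^{d-3}$, and put $e=\lceil r/3\rceil$. Let $Y$ be the group of
scalar matrices $z$ with $z\equiv1\bmod t^e$. Then
$\det z=z^3\equiv1\bmod t^{3e}$, and so $Y\le S_r$. By
Lemma~\ref{leading}(c), $Z=YU_{3r}$ is contained in $S_r$, and it is
normal in $\Gamma$. Let $G=\Gamma/Z$. We have
\[
|U:U_{3r}|=3^{9r-3},\qquad|U:S_r|=3^{r-1},\qquad|Z:U_{3r}|=3^{r-e}.
\]
As $3$ does not divide $r$, it follows that
\[
c(G)=1+(9r-3)-(r-1)-(r-e)=7r+\lfloor r/3\rfloor
=\left\lfloor\tfrac{11}{12}\,2^d\right\rfloor .
\]
By Lemma~\ref{full}(b), $\Gamma^{(d-1)}$ contains an element congruent to
$1+\Pi^{3r-1}$ modulo $\Pi^{3r}\A$. Each element of $Z$ is congruent
modulo $\Pi^{3r}\A$ to a polynomial in $t=\Pi^3$ over $\F_3$. Hence this
element is not in $Z$, and $G^{(d-1)}\ne1$.
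\end{proof}

For $d=3$ and $4$ the bound of Theorem~\ref{three} equals $7$ and $14$,
which are the true values of $\beta_3(d)$. For $d=5$, Mann's bound and
Theorem~\ref{upper} give $22\le\cn(5)\le25$. We do not know whether
$\beta_p(d)/2^d$ can stay bounded away from $1$ for any prime $p\ge5$.

\begin{thebibliography}{99}

\bibitem{Bu12} D. Burde, Derived length and nildecomposable Lie algebras,
arXiv:1212.3113.

\bibitem{B13} W. Burnside, On some properties of groups whose orders are
powers of primes, \emph{Proc. London Math. Soc.} (2) {\bf11} (1913),
225--245.

\bibitem{ENS99} S. Evans-Riley, M.\,F. Newman and C. Schneider, On the
soluble length of groups with prime-power order, \emph{Bull. Austral.
Math. Soc.} {\bf59} (1999), 343--346.

\bibitem{G05} S.\,P. Glasby, Solvable groups with a given solvable
length, and minimal composition length, \emph{J. Group Theory} {\bf8}
(2005), 339--350; arXiv:math/0309313.

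\bibitem{G18} S.\,P. Glasby, The shape of solvable groups with odd order,
arXiv:1801.05536.

\bibitem{H34} P. Hall, A contribution to the theory of groups of
prime-power order, \emph{Proc. London Math. Soc.} (2) {\bf36} (1934),
29--95.

\bibitem{H67} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin,
1967.

\bibitem{KLP97} G. Klaas, C.\,R. Leedham-Green and W. Plesken,
\emph{Linear pro-$p$-groups of finite width}, Lecture Notes in Math.
1674, Springer, Berlin, 1997.

\bibitem{M00} A. Mann, The derived length of $p$-groups, \emph{J.
Algebra} {\bf224} (2000), 263--267.

\bibitem{S05} C. Schneider, The derived series of a finite $p$-group,
arXiv:math/0510220.

\bibitem{Sh94} A. Shalev, The structure of finite $p$-groups: effective
proof of the coclass conjectures, \emph{Invent. Math.} {\bf115} (1994),
315--345.

\end{thebibliography}

\end{document}
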